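\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\nZ}{\mathbb{Z}}
\newcommand{\nN}{\mathbb{N}}
\newcommand{\nQ}{\mathbb{Q}}
\newcommand{\nR}{\mathbb{R}}
\newcommand{\nC}{\mathbb{C}}
\newcommand{\nF}{\mathbb{F}}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Opp}{Opp}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Exa}[Th]{Example}
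\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}

\begin{document}

\title[Freeness of universal unramified modules]{Freeness of universal unramified modules of $p$-adic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Lazarus's conjecture that, away from $p$, the universal unramified module is flat over the spherical Hecke algebra, for every reductive $p$-adic group for which flatness holds over $\nC$. Over the integers, we show that this module is free when the residue field is large, and that it is not flat for $\PGL_4(\nQ_2)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be the group of points of a connected reductive group over a non-archimedean local field $F$, whose residue field has $q$ elements and characteristic $p$. Let $K$ be a special maximal compact subgroup. The unramified representations of $G$, over all coefficient rings at once, are governed by the \emph{universal module} $M=\nZ[G/K]$ and its endomorphism ring $\cH$, the spherical Hecke algebra. Indeed, a representation generated by a $K$-fixed eigenvector with eigencharacter $\chi:\cH\to R$ is a quotient of $M_\chi=M\otimes_{\cH,\chi}R$. The basic question about this family is whether it is flat.

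For $\GL_2$ one can read off freeness from the tree; see Serre \cite{Se} and Barthel--Livn\'e \cite{BL}. Lazarus \cite{La1,La2} treated banal characteristics and conjectured that flatness persists in all characteristics different from $p$. Bella\"iche and Otwinowska \cite{BO} proved flatness for $\GL_3$ over every ring. Moss \cite{Mo} proved the conjecture for $\GL_n$ by means of Whittaker models, after work of Clozel, Harris and Taylor \cite{CHT} in the quasi-banal case. Grosse-Kl\"onne \cite{GK} gave a sufficient criterion for freeness for split groups with connected centre, allowing non-trivial weights, and applied it to $p$-adic coefficients, notably for $F=\nQ_p$ and small weights. To our knowledge the conjecture has remained open for general groups, as has the integral question for $\GL_n(F)$ with $n\geq4$.

Let $W$ be the relative Weyl group of $G$ and $r$ its rank. We assume that the monoid of dominant translations is free modulo its units. This is condition (F) of Section \ref{universal}. It holds for all split groups whose centre is a torus, and it is necessary for flatness already over $\nC$.

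\begin{Th}\label{main}
Assume that $G$ satisfies \textup{(F)}.
\begin{enumerate}
\item The $\cH[1/p]$-module $M[1/p]$ is free. For every open pro-$p$ subgroup $J$ of $G$, the module $M[1/p]^J$ is free of finite rank.
\item If $q\geq r!\,|W|^r$, then $M$ is a free $\cH$-module.
\item If $G=\PGL_4(\nQ_2)$, then $M/2M$ is not flat over $\cH/2\cH$.
\end{enumerate}
\end{Th}

Parts (1) and (2) impose no condition on the characteristic or the ramification of $F$. The bound in (2) is crude: for $\GL_n$ it can be replaced by $q\geq 2^{n-2}$. We do not determine exactly which small $q$ are allowed. As applications we obtain the composition factors of $M_\chi$ away from $p$, and invariant $p$-adic norms on $M_\chi$ for large $q$.

Our starting point is the method by which Guilhot and Miemietz \cite{GM} prove affine cellularity in rank two. They factorise the elements of a cell into bounded parts and a translation, and then show by unitriangularity that the translations act as polynomial variables. For the lowest cell, where the factorisation goes back to Lusztig and Xi (see \cite{Xi}), the resulting free module is the space of Iwahori invariants in $M$. We apply the method to the individual points of $G/K$. Part (1) follows by moving the centre of the factorisation to a suitable neighbouring alcove. For part (2) we compute the Koszul homology of the leading terms by means of opposite complexes in spherical buildings. Part (3) comes from the double cover of $\GL_4(\nF_2)\cong A_8$.

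\section{Universal unramified modules}\label{universal}

Our references for buildings are \cite{BT,Ti}. Let $\cB$ be the extended building of $G$. Let $V$ be the apartment of a maximal split torus with centraliser $Z$, and let $Z_c$ be the maximal compact subgroup of $Z$. We take as origin of $V$ a special point with stabiliser $K$. Then $\La=Z/Z_c$ is a lattice in $V$, and $G/K$ is the orbit $G\cdot 0\subset\cB$, which meets $V$ in $\La$.

There is a reduced root system $\Phi\subset V^*$, with Weyl group $W$, such that the walls are the zero sets of the \emph{affine roots} $\alpha+n$, where $\alpha\in\Phi$ and $n\in\nZ$. Roots take integer values on $\La$. Let $V^0$ be the common kernel of the roots and let $\La^0=\La\cap V^0$. Fix simple roots $\alpha_1,\dots,\alpha_r$, with open dominant chamber $\cC$, and put $\La^+=\La\cap\ov{\cC}$. We use the $W$-invariant seminorm
$$\|\xi\|=\sum_{\alpha\in\Phi^+}|\alpha(\xi)|.$$
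We have $\|\xi+\xi'\|=\|\xi\|+\|\xi'\|$ exactly when $\alpha(\xi)\alpha(\xi')\geq0$ for all roots $\alpha$.

Two points $x,y\in G/K$ have a relative position $d(x,y)\in\La^+$. The ring $\cH$ is commutative, with $\nZ$-basis the operators
$$T_\la[x]=\sum_{d(x,y)=\la}[y]\qquad(\la\in\La^+).$$
By \cite[4.4.4]{BT}, the product $T_\la T_{\la'}$ is $T_{\la+\la'}$ plus a combination of $T_\nu$ with $\|\nu\|<\|\la+\la'\|$.

\begin{Def}
We say that $G$ satisfies (F) if there are $\omega_1,\dots,\omega_r\in\La$ such that
$$\La^+=\La^0\oplus\nN\omega_1\oplus\dots\oplus\nN\omega_r.$$
\end{Def}

\begin{Rem}\label{necessary}
Condition (F) holds for split groups whose centre is a torus, for unramified adjoint groups, and for $\mathrm{Sp}_{2n}$. It is necessary for flatness over $\nC$. Indeed, the Iwahori invariants form a direct summand of $M\otimes\nC$, isomorphic to $\nC[\La]$ as a module over $\cH\otimes\nC\cong\nC[\La]^W$. If this summand is flat, then $\nC[\La]^W$ is regular. This ring is isomorphic to the monoid algebra $\nC[\La^+]$ by \cite[Chapter 6]{Lo}, and the latter is regular only under (F).
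\end{Rem}

From now on we assume (F). We number the $\omega_i$ so that $\alpha_j(\omega_i)=0$ for $j\neq i$, and we write $\omega_D=\sum_{i\in D}\omega_i$ for $D\subset\{1,\dots,r\}$. For $\la=\la_0+\sum n_i\omega_i\in\La^+$ with $\la_0\in\La^0$, put
$$\bP(\la)=T_{\la_0}T_{\omega_1}^{n_1}\cdots T_{\omega_r}^{n_r}.$$
By unitriangularity, $e^\la\mapsto\bP(\la)$ is a ring isomorphism $\nZ[\La^+]\to\cH$.

For $v\in\cB$, let $G_v^+$ be the pro-$p$ radical of the parahoric subgroup at $v$. A smooth $\nZ[1/p][G]$-module has \emph{level zero} if it is the sum of its $G_v^+$-invariants for $v\in\cB$. We shall use the following two results.

\begin{Th}[{\cite[Appendice A]{Dat}; see also \cite[Section 3]{MS}}]\label{level}
Subquotients and direct sums of modules of level zero have level zero.
\end{Th}

\begin{Th}[Quillen, Suslin, Swan; see \cite{Sw}]\label{QS}
Finitely generated projective modules over $R[X_1,\dots,X_r,Y_1^{\pm1},\dots,Y_s^{\pm1}]$ are free when $R$ is a principal ideal domain.
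\end{Th}

\section{Buildings and opposite complexes}

\subsection{Fixers and the retraction}
Fix an alcove $A\subset V$ and let $I$ be its pointwise fixer. We write $I_x$ for the fixer in $I$ of a point $x$. For an affine root $a$, let $U_a$ be the corresponding affine root group, which fixes the half-apartment $\{a\geq0\}$. The following facts are standard; see \cite[Sections 2 and 3]{Ti}.
\begin{enumerate}
\item[{\bf B1}.] Every $I$-orbit in $\cB$ meets $V$ in exactly one point. The resulting retraction $\rho:\cB\to V$ agrees on each closed alcove with an element of $I$.
\item[{\bf B2}.] For $x\in V$, the group $I_x$ is generated by $Z_c$ and the $U_a$ such that $a>0$ on $A$ and $a(x)\geq0$.
\item[{\bf B3}.] For $v\in\ov A$, the group $G_v^+$ is an open normal subgroup of $I$, and it contains $U_a$ whenever $a(v)>0$.
\end{enumerate}

\begin{Lem}\label{monotone}
Let $v\in\ov A$ and $x,x'\in V$. If $x-v$ and $x'-x$ lie in the same closed Weyl chamber, then $I_{x'}\subset I_x$.
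\end{Lem}

\begin{proof}
For every affine root $a$, the number $a(x)$ lies between $a(v)$ and $a(x')$. Now apply {\bf B2}.
\end{proof}

\subsection{Opposite complexes}
Let $\Delta$ be the link of a facet of $\cB$. It is a finite spherical building. Its set of types $S$ has at most $r$ elements, and its Weyl group $W'$ embeds in $W$. For $s\in S$, every $s$-panel lies in $q_s+1$ chambers, where $q_s\geq q$.

For a subcomplex $Y$ of $\Delta$ and $\Theta\subset S$, let $Y_\Theta$ consist of the simplices of $Y$ whose vertices have types in $\Theta$. For a chamber $c$, let $\Opp(c)$ consist of the chambers opposite $c$ and their faces.

\begin{Def}
A subcomplex $Y$ is \emph{good} if $\widetilde H_j(Y_\Theta;\nZ)=0$ for all $\Theta\subset S$ and all $j<|\Theta|-1$.
\end{Def}

The next lemma is the usual shelling argument for the Solomon--Tits theorem.

\begin{Lem}\label{shell}
A non-empty union $Y$ of apartments having a chamber $d$ in common is good.
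\end{Lem}

\begin{proof}
To each simplex $\sigma$ of $Y$, including the empty one, attach the chamber containing $\sigma$ that is nearest to $d$. This chamber lies in $Y$. A face of $\sigma$ is attached either to the same chamber or to one strictly nearer to $d$. So the distance from $d$ defines a filtration of the augmented chain complex of $Y_\Theta$.

The simplices attached to a chamber $e$ are the faces of $e$ whose type contains the right descent set $R(e)$ of the Weyl distance from $d$ to $e$. Their contribution to the associated graded complex is the chain complex of the Boolean interval $[R(e),\Theta]$. This is acyclic unless $R(e)=\Theta$, and then it lies in degree $|\Theta|-1$.
\end{proof}

For buildings of classical type, Abels and Abramenko \cite{AA,Ab} proved that opposite complexes are spherical when $q$ is large. We need a statement for all types. Its proof builds a contraction out of chains of bounded size, a device familiar from the theory of expanders; compare \cite{LMM}.

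\begin{Lem}\label{generic}
Let $e_1,\dots,e_m$ be chambers of $\Opp(c)$, where $1\leq m\leq q/|W|^2$. There are apartments $\Sigma_1,\dots,\Sigma_m\subset\Opp(c)$, having a chamber in common, such that $e_i\in\Sigma_i$.
\end{Lem}

\begin{proof}
Choose a chamber $d$ of $\Delta$ uniformly at random, and let $e$ be one of the $e_i$. The number of chambers at Weyl distance $w$ from $e$ is the product of the $q_s$ along a reduced word for $w$. Hence $d$ fails to be opposite $e$ with probability at most $(|W'|-1)/q$.

Given that $d$ is opposite $e$, the two chambers span an apartment $\Sigma$. The chamber $e_w$ of $\Sigma$ at Weyl distance $w$ from $e$ is uniformly distributed among all chambers at that distance. It is therefore distributed as the end of a random gallery from $e$ of a fixed reduced type. A panel of a chamber opposite $c$ lies in exactly one chamber that is not opposite $c$. Thus $e_w\notin\Opp(c)$ with probability at most $\ell(w)/q$.

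Altogether, $e$ and $d$ fail to span an apartment inside $\Opp(c)$ with probability at most
$$\frac1q\Big(|W'|-1+\sum_{w\in W'}\ell(w)\Big)<\frac{|W|^2}{q}.$$
So some $d$ works for all the $e_i$.
\end{proof}

\begin{Prop}\label{opposite}
If $q\geq r!\,|W|^r$, then $\Opp(c)$ is good.
\end{Prop}

\begin{proof}
Let $\Theta\neq\emptyset$, and let $C_*$ be the augmented chain complex of $\Opp(c)_\Theta$. For $-1\leq j\leq|\Theta|-2$ we construct $\kappa:C_j\to C_{j+1}$ such that $\partial\kappa+\kappa\partial=\mathrm{id}$ on $C_j$. We also require that, for each $j$-simplex $\sigma$, the support of $\kappa(\sigma)$ is covered by at most
$$m_j=(j+2)!\,|W|^{j+1}$$
chambers of $\Opp(c)$. For $j=-1$, send the empty simplex to a vertex.

Let $\sigma$ have dimension $j\geq0$. Then $\sigma-\kappa\partial\sigma$ is a cycle. Its support is covered by at most
$$1+(j+1)m_{j-1}\leq (j+2)!\,|W|^j\leq r!\,|W|^{r-2}$$
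chambers of $\Opp(c)$. By Lemma \ref{generic}, it lies in a union of at most $(j+2)!\,|W|^j$ apartments inside $\Opp(c)$ having a chamber in common. By Lemma \ref{shell}, it bounds a chain in the type-$\Theta$ part of this union. Take that chain for $\kappa(\sigma)$.
\end{proof}

\section{Main result}

In Sections \ref{description} and \ref{leading} we fix a point $v\in\ov A$, and a point $b$ of an open alcove of $V$ whose closure contains $v$. We shall later make two different choices of $b$.

\subsection{Description of $G/K$}\label{description}
For $\mu\in\La$, no root vanishes on $\mu-b$. Hence $\La$ is the disjoint union of the sets
$$\La_w=\{\mu\in\La\mid \mu-b\in w\cC\}\qquad(w\in W).$$
Write $w^{-1}\mu=\la_0+\sum n_i\omega_i$ with $\la_0\in\La^0$ and $n_i\in\nZ$. The condition $\mu\in\La_w$ imposes a separate lower bound on each $n_i$. So there is $z_w\in\La$ with $\La_w=z_w+w\La^+$. The $z_w$ are a variant of Steinberg's basis \cite{St}. By {\bf B1},
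$$G/K=\bigsqcup_{w\in W}\ \bigsqcup_{\la\in\La^+} I\cdot(z_w+w\la),$$
and all these orbits are finite.

Let $\mu\in\La_w$ and $\alpha\in w\Phi^+$. The integer $\alpha(\mu)$ exceeds $\alpha(b)$, so it is at least $\alpha(v)$. Thus $\mu-v\in w\ov\cC$, and Lemma \ref{monotone} gives
\begin{equation}\label{nested}
I_{\mu+\xi+\xi'}\subset I_{\mu+\xi}\qquad(\mu\in\La_w,\ \ \xi,\xi'\in w\ov\cC).
\end{equation}
In particular, for $\la\in\La^+$ there is an $I$-equivariant surjection
$$\pi_\la:I\cdot(\mu+w\la)\longrightarrow I\cdot\mu$$
sending $\mu+w\la$ to $\mu$. These maps are compatible with composition. Therefore the formula
$$e^\la*[x]=\sum_{y\in\pi_\la^{-1}(x)}[y]$$
defines a $\nZ[\La^+]$-module structure on the abelian group $M$. We call this module $N$. It is the direct sum of the submodules
$$N_w=\bigoplus_{\mu\in\La_w}\nZ[I\cdot\mu].$$
An element is \emph{homogeneous} if it is supported on a single $I$-orbit.

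\subsection{Properties of the elements $\bP(\la)$}\label{leading}
Define the \emph{height} of $x\in G/K$ to be $h(x)=\|\rho(x)-b\|$. Every bounded interval contains only finitely many heights. All terms of $e^\la*[x]$ have height $h(x)+\|\la\|$.

\begin{Prop}\label{triangular}
For $x\in G/K$ and $\la\in\La^+$, the element $\bP(\la)[x]-e^\la*[x]$ is supported on points of height less than $h(x)+\|\la\|$.
\end{Prop}

\begin{proof}
It suffices to prove this with $T_\la$ in place of $\bP(\la)$, since the assertion is compatible with products. Let $\mu=\rho(x)\in\La_w$. Every $y\in\pi_\la^{-1}(x)$ satisfies $d(x,y)=\la$.

Conversely, suppose that $d(x,y)=\la$. Let $\gamma:[0,1]\to\cB$ be the geodesic from $x$ to $y$, and put $\eta=\rho\circ\gamma$. By {\bf B1} there are $0=s_0<\dots<s_n=1$ and $i_1,\dots,i_n\in I$ such that $\gamma=i_k\eta$ on $[s_{k-1},s_k]$. So $\eta$ is piecewise linear, with velocities in $W\la$. Hence
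$$h(y)\leq\int_0^1\|\mu-b+\eta'(s)\|\,ds\leq h(x)+\|\la\|.$$
As $\mu-b$ lies in the open chamber $w\cC$, equality forces every velocity to be $w\la$. In that case $\eta(s)=\mu+sw\la$, and we must show that $x=\pi_\la(y)$.

After translating by an element of $I$, we may assume that $y=\eta(1)$. Then $i_n$ fixes $\eta(1)$, so by \eqref{nested} it fixes $\eta(s_{n-1})$. Thus $\gamma(s_{n-1})=\eta(s_{n-1})$. Repeating this with $i_{n-1},\dots,i_1$ gives $x=\mu=\pi_\la(y)$.
\end{proof}

\begin{Cor}\label{lift}
Let $J$ be an open subgroup of $I$.
\begin{enumerate}
\item A homogeneous basis of $N^J$ over $\nZ[\La^+]$ is a basis of $M^J$ over $\cH$. The same holds with $N$ and $M$ in place of $N^J$ and $M^J$.
\item The $\cH$-module $M^J$ is finitely generated.
\item The $\cH$-module $M^I$ is free of rank $|W|$.
\end{enumerate}
\end{Cor}

\begin{proof}
Height is $I$-invariant. By Proposition \ref{triangular}, the graded modules associated with the height filtrations of $M$ and $M^J$ are $N$ and $N^J$. Homogeneous generators lift to generators by induction on the height, and linear independence lifts by inspection of the highest terms. This proves (1).

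Pulling back functions along the maps $I\to I\cdot(z_w+w\la)$ embeds $N_w^J$ in $\nZ[J\backslash I]\otimes\nZ[\La^+]$. This is a finitely generated module over a noetherian ring, which gives (2). For $J=I$ the embedding is bijective, which gives (3).
\end{proof}

Part (3) is the known freeness of the lowest cell module. We now pass to smaller groups.

\subsection{Invariants under pro-$p$ radicals}

\begin{Prop}\label{radical}
For every $v\in\cB$, the $\cH$-module $M^{G_v^+}$ is free.
\end{Prop}

\begin{proof}
We may assume that $v\in\ov A$. Choose $b$ in the alcove of $V$ opposite $A$ at $v$. So $a(b)<0$ for every affine root $a$ that vanishes at $v$ and is positive on $A$. We claim that
\begin{equation}\label{same}
G_v^+I_\mu=G_v^+I_{\mu+w\la}\qquad(\mu\in\La_w,\ \la\in\La^+).
\end{equation}
Both sides are groups by {\bf B3}, and the left side contains the right side by \eqref{nested}. For the other inclusion, consider a generator $U_a$ of $I_\mu$ as in {\bf B2}. If $a(v)>0$, then $U_a\subset G_v^+$. If $a(v)=0$, then $a(b)<0\leq a(\mu)$. The linear part of $a$ is then positive on $\mu-b$, so it belongs to $w\Phi^+$. Hence $a(\mu+w\la)\geq0$ and $U_a\subset I_{\mu+w\la}$. This proves \eqref{same}.

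By \eqref{same}, each $\pi_\la$ induces a bijection on $G_v^+$-orbits. So the characteristic functions of the $G_v^+$-orbits in $\bigsqcup_w I\cdot z_w$ form a basis of $N^{G_v^+}$. Now apply Corollary \ref{lift}.
\end{proof}

\subsection{Integral coefficients}\label{integral}
In this subsection we take $b=v\in A$, and we make the following assumption:
\begin{equation*}
\text{all opposite complexes in all links of facets of $\cB$ are good.}\tag{$\ast$}
\end{equation*}

Fix $w\in W$, $\mu\in\La_w$ and $D\subset\{1,\dots,r\}$. For $E\subset D$ put $\mu_E=\mu+w\omega_E$. The maps $\pi$ from $I\cdot\mu_E$ to $I\cdot\mu_{E\setminus\{i\}}$, with the usual alternating signs, define a chain complex $L_*$ with
$$L_j=\bigoplus_{E\subset D,\ |E|=j}\nZ[I\cdot\mu_E].$$

\begin{Prop}\label{cube}
We have $H_j(L_*)=0$ for $j\neq|D|$.
\end{Prop}

\begin{proof}
We divide by $V^0$. This does not change the $I$-orbits, and it makes $\cB$ a locally finite polysimplicial complex.

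\emph{Step 1: a topological model.} For $E\subset D$, consider the subcomplexes
$$Q_E=\mu_E+\sum_{i\in D}\nR_{\geq0}\,w\omega_i\subset V,\qquad Y_E=\rho^{-1}(Q_E)\subset\cB.$$
For $g\in I$, $\mu_E+\xi\in Q_E$ and $0\leq s\leq1$, send $g(\mu_E+\xi)$ to $g(\mu_E+s\xi)$. This is well defined by \eqref{nested}, and it is continuous on each closed cell. It is a deformation retraction of $Y_E$ onto the finite set $I\cdot\mu_E$. On connected components, the inclusions among the $Y_E$ induce the maps $\pi$.

Form the double complex of cellular chains $\bigoplus_{|E|=j}C_k(Y_E)$. Taking homology first in the direction $k$ shows that its total homology is $H_*(L_*)$. On the other hand, $Y_E=\bigcap_{i\in E}Y_{\{i\}}$ for $E\neq\emptyset$. So in the direction $j$ the double complex resolves the relative chain complex
$$C_*=C_*\Big(Y_\emptyset,\ \bigcup_{i\in D}Y_{\{i\}}\Big).$$
Therefore $H_*(L_*)=H_*(C_*)$. The cells of $C_*$ are the finitely many facets lying over the half-open box
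$$\Pi=\mu+\sum_{i\in D}[0,1)\,w\omega_i.$$

\emph{Step 2: a partition of the box.} Orient the walls of $V$ by the roots in $w\Phi^+$. Since $\mu-b\in w\cC$, every wall meeting $\Pi$ has $A$ on its negative side. For a facet $f$ of $V$, let $f^+$ be the alcove that has $f$ as a face and lies on the positive side of all walls containing $f$.

If $f\subset\Pi$, then $f^+$ is the unique alcove of $V$ with face $f$ that is farthest from $A$. Consequently, if $f'\subset\Pi$ is a face of $f$, then $f'^+$ equals $f^+$ or is strictly farther from $A$. So the gallery distance from $A$ to $\rho(\tilde f)^+$, as a function of the cell $\tilde f$, defines a finite filtration of $C_*$. The associated graded complex is a direct sum over the alcoves $B$ of the form $f^+$ with $f\subset\Pi$.

Fix such an alcove $B=f^+$. Call a wall of $B$ a \emph{floor} if $B$ lies on its positive side. A face $g$ of $B$ satisfies $g^+=B$ if and only if all the walls of $B$ containing $g$ are floors. Since $B$ is bounded, each of its simplicial factors has a wall that is not a floor. Hence there is a face $f_0$ of $B$ lying on all floors and on no other wall of $B$, and $g^+=B$ if and only if $f_0\leq g$.

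Let $\xi_1,\dots,\xi_r$ be the coordinates on $V$ with origin $\mu$ and basis $w\omega_1,\dots,w\omega_r$. On $B$ we have $\xi_i>0$ for all $i$, and $\xi_i<1$ for $i\in D$. So $\ov B\cap Q_\emptyset$ is the closure of a face $f_1$ of $B$. Moreover, no face $g$ with $g^+=B$ lies on a wall $\xi_i=1$ with $i\in D$. It follows that
$$\{g\subset\Pi\mid g^+=B\}=\{g\mid f_0\leq g\leq f_1\}.$$

We claim that $\dim f_1=|D|$. Take $x\in f$ and a small $s>0$. The point $x+sw\omega_D$ lies in $\ov B\cap Q_\emptyset$. Any wall through it contains $x$ and is parallel to $w\omega_D$. The coefficients of a root all have the same sign, so this wall is parallel to each $w\omega_i$ with $i\in D$, and it contains $Q_\emptyset$. The facet of $x+sw\omega_D$ therefore has dimension $|D|$, which proves the claim.

\emph{Step 3: the graded pieces.} The summand attached to $B$ splits further according to the facets $\tilde f_0$ lying over $f_0$. In the link of $\tilde f_0$, let $c$ be the chamber nearest to $A$. As $\rho$ preserves the distance from $A$, the chambers of this link that retract to $B=f_0^+$ are those opposite $c$. Let $\Theta$ be the type of $f_1$ in the link of $f_0$. The cells containing $\tilde f_0$ in their closure and lying over the interval $[f_0,f_1]$ then correspond to the simplices of $\Opp(c)_\Theta$, including the empty one.

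Each graded piece is thus the augmented chain complex of some $\Opp(c)_\Theta$, shifted so that its top degree is $|D|$. By $(\ast)$ it has no homology in any other degree. The same is then true of $C_*$.
\end{proof}

\begin{Th}\label{free}
If $(\ast)$ holds, then $M$ is a free $\cH$-module.
\end{Th}

\begin{proof}
By Corollary \ref{lift}, it suffices to find a homogeneous basis of each $N_w$. We have $N_w=N'\otimes\nZ[\La^0]$, where
$$N'=\bigoplus_{n\in\nN^r}\nZ\Big[I\cdot\Big(z_w+\sum_i n_iw\omega_i\Big)\Big]$$
is an $\nN^r$-graded module over $\nZ[X_1,\dots,X_r]$, with $X_i=e^{\omega_i}$. Let $\mathfrak m=(X_1,\dots,X_r)$.

Fix $n\in\nN^r$. Put $D=\{i\mid n_i>0\}$ and $\mu=z_w+\sum n_iw\omega_i-w\omega_D\in\La_w$. The part of multidegree $n$ of the Koszul complex of $N'$ is the $\nZ$-dual of $L_*$, with the dual of $L_j$ placed in homological degree $|D|-j$. By Proposition \ref{cube}, the sequence
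$$0\to H_{|D|}(L_*)\to L_{|D|}\to\dots\to L_0\to0$$
is exact. Its terms are free of finite rank, so it splits. Dualising, we find that $N'/\mathfrak mN'$ is free over $\nZ$ in each multidegree, and that $\Tor_1^{\nZ[X]}(N',\nZ)=0$.

Lift a homogeneous $\nZ$-basis of $N'/\mathfrak mN'$ to $N'$. By the graded Nakayama lemma, this gives a surjection from a graded free module onto $N'$. Its kernel $N''$ satisfies $N''/\mathfrak mN''\cong\Tor_1^{\nZ[X]}(N',\nZ)=0$. Hence $N''=0$.
\end{proof}

\subsection{A small residue field}\label{small}
Let $G=\PGL_4(\nQ_2)$, and write $\ov M=M/2M$ and $T_i=T_{\omega_i}$. For $\mu\in\La=\nZ^4/\nZ(1,1,1,1)$, put
$$t^\mu=\mathrm{diag}(2^{\mu_1},\dots,2^{\mu_4}),\qquad x_\mu=t^\mu K.$$
Let $U$ be the upper unitriangular subgroup, with elementary matrices $u_{ij}(a)$. The Iwasawa decomposition gives $G/K=\bigsqcup_\mu Ux_\mu$. The stabiliser $U_\mu$ of $x_\mu$ in $U$ consists of the matrices whose $(i,j)$ entry lies in $2^{\mu_i-\mu_j}\nZ_2$ for all $i<j$.

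For a smooth $\nF_2[G]$-module $L$, define
$$\sE^n(L)=\varinjlim_{U'}H^n(U',L).$$
Here $U'$ runs through the compact open subgroups of $U$, which form a directed set under inclusion. Cohomology is continuous, and the transition maps are corestrictions. The construction is close to Emerton's derived ordinary parts \cite{Em}. The $\sE^n$ form a cohomological $\delta$-functor that vanishes for $n<0$. Conjugation by the $t^\mu$ makes its values into $\nF_2[\La]$-modules.

For $c\in H^n(U',\ov M)$ and $y\in G/K$, let $c_y\in H^n(U'_y,\nF_2)$ be obtained by restricting to the stabiliser of $y$ and taking the coefficient of $[y]$. A continuous cocycle involves only finitely many points of $G/K$. So, for all large $U'$, a given element of $\sE^n(\ov M)$ is represented by a class $c$ with coefficients in a finite sum of modules $\nF_2[U'x_\mu]$ with $U_\mu\subset U'$. These are direct summands of $\ov M$ as a $U'$-module. Shapiro's lemma and the transitivity of corestriction now give an isomorphism
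\begin{equation}\label{shapiro}
\sE^n(\ov M)\cong\bigoplus_{\mu\in\La}H^n(U_\mu,\nF_2),\qquad c\mapsto(c_{x_\mu})_\mu.
\end{equation}
The group $U_0$ is an iterated extension of copies of $\nZ_2$, so its cohomology is finite. Hence $\sE^n(\ov M)$ is free of finite rank over $\nF_2[\La]$.

Let $\theta$ be a class of degree two with coefficients in $\nF_2$, and let $g,g'$ be commuting group elements. Write $\theta\langle g,g'\rangle\in\nF_2$ for the commutator of their lifts to the corresponding central extension. For fixed $g'$, this is a homomorphism on the centraliser of $g'$, and likewise for fixed $g$. If $g,g'$ form a basis of a subgroup $\Ga'\cong\nZ^2$, it is the image of $\theta$ in $H^2(\Ga',\nF_2)=\nF_2$. We then also denote it by $\theta\langle\Ga'\rangle$.

Let $\Ga\cong\nZ^2$ be generated by $u_{23}(1)$ and $u_{14}(1)$. Using \eqref{shapiro}, define the $\nF_2[\La]$-linear map
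$$\varepsilon:\sE^2(\ov M)\to\nF_2[\La],\qquad
\varepsilon(c)=\sum_\mu\varepsilon_\mu(c)e^\mu,\qquad
\varepsilon_\mu(c)=c_{x_\mu}\langle t^\mu\Ga t^{-\mu}\rangle.$$

\begin{Lem}\label{nonzero}
The map $\varepsilon$ is non-zero.
\end{Lem}

\begin{proof}
We use the following facts from \cite{Atlas}. Under $\GL_4(\nF_2)\cong A_8$, the $105$ transvections correspond to the permutations of cycle type $2^4$, and the other $210$ involutions to those of cycle type $2^2$. In the double cover $2.A_8$, the former lift to involutions and the latter to elements of order four.

The reductions of $u_{23}(1)$ and $u_{14}(1)$ are commuting transvections whose product is not a transvection. So their lifts do not commute. The pullback $\theta\in H^2(U_0,\nF_2)$ of the double cover therefore satisfies $\theta\langle\Ga\rangle=1$.
\end{proof}

\begin{Lem}\label{killed}
We have $\varepsilon\circ T_i=0$ for $i=1,2,3$.
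\end{Lem}

\begin{proof}
By linearity over $\nF_2[\La]$, it suffices to show that $\varepsilon_0(T_ic)=0$ for all $c$. Take $U'\supset U_0$ so large that \eqref{shapiro} applies to both $c$ and $T_ic$.

For $m\in\ov M$, the coefficient of $[x_0]$ in $T_im$ is the sum of the coefficients of $m$ over the neighbours of $x_0$ of one type. These neighbours form a union of orbits $U_0x_\la$, with $\la\in\{0,1\}^4$ not constant. On a $\Ga$-orbit $\Ga y$, summation induces the corestriction $H^2(\Ga_y,\nF_2)\to H^2(\Ga,\nF_2)$. This map is surjective, because $\Ga$ has cohomological dimension two, so it is an isomorphism. Hence
$$\varepsilon_0(T_ic)=\sum_\la\ \sum_{y\in\Ga\backslash U_0x_\la}c_y\langle\Ga_y\rangle.$$

Let $y=ux_\la$ with $u\in U_0$. The group $\Ga_y$ has a basis $g=u_{23}(k)u_{14}(k')$, $g'=u_{14}(l)$, where $k,l>0$ and $kl=|\Ga y|$. The element $g'$ is central in $U$. The element $u^{-1}gu\in U_\la$ has superdiagonal $(0,k,0)$, so it is congruent to $u_{23}(k)$ modulo the commutator subgroup of $U_\la$. It follows that
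$$c_y\langle\Ga_y\rangle=c_{x_\la}\langle u_{23}(k),u_{14}(l)\rangle
=\big(2^{\la_3-\la_2}k\big)\big(2^{\la_4-\la_1}l\big)\,\varepsilon_\la(c),$$
where both factors in parentheses are integers.

Write $a_+=\max(a,0)$. The orbit $U_0x_\la$ has $\prod_{j<j'}2^{(\la_j-\la_{j'})_+}$ elements. Summing over its $\Ga$-orbits gives $2^{n(\la)}\varepsilon_\la(c)$, where
\begin{align*}
n(\la)={}&(\la_1-\la_2)_++(\la_1-\la_3)_++(\la_2-\la_4)_++(\la_3-\la_4)_+\\
&+(\la_3-\la_2)_++(\la_4-\la_1)_+.
\end{align*}
If $n(\la)=0$, then $\la_1\leq\la_2\leq\la_4\leq\la_1$ and $\la_1\leq\la_3\leq\la_4$, so $\la$ is constant. Thus every $\la$ that occurs contributes zero.
\end{proof}

\begin{Prop}\label{notregular}
The sequence $T_1,T_2,T_3$ is not regular on $\ov M$.
\end{Prop}

\begin{proof}
Put $\ov M_j=\ov M/(T_1,\dots,T_j)\ov M$, and suppose that the sequences
$$0\to\ov M_{j-1}\xrightarrow{\ T_j\ }\ov M_{j-1}\to\ov M_j\to0\qquad(j=1,2,3)$$
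are exact. Let $\mathbb K$ be the fraction field of $\nF_2[\La]$. By \eqref{shapiro} and the long exact sequences, all the spaces $\mathbb K\otimes_{\nF_2[\La]}\sE^n(\ov M_j)$ are finite-dimensional. The $T_i$ act on them by commuting $\mathbb K$-linear maps. Let $\sE^n_j$ be their common generalised null space. Passing to this subspace preserves exactness, so we have exact sequences
$$\sE_j^{n-1}\to\sE_{j-1}^n\xrightarrow{\ T_j\ }\sE_{j-1}^n.$$
Since $T_j$ is nilpotent here, $\sE^n_{j-1}\neq0$ implies $\sE_j^{n-1}\neq0$. Lemmas \ref{nonzero} and \ref{killed} show that $\sE_0^2\neq0$. Three applications give $\sE_3^{-1}\neq0$, which is absurd.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Write $M'=M[1/p]$ and $\cH'=\cH[1/p]$. Let $L$ be an $\cH'$-module. Computing with a free resolution of $L$, we see that $\Tor_1^{\cH'}(M',L)$ is a subquotient of a direct sum of copies of $M'$. Each $[x]\in M'$ is fixed by $G_x^+$, so $M'$ has level zero. By Theorem \ref{level}, so does $\Tor_1^{\cH'}(M',L)$.

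Taking invariants under a pro-$p$ group is exact on smooth $\nZ[1/p]$-modules, and it commutes with direct sums. Proposition \ref{radical} therefore gives
$$\Tor_1^{\cH'}(M',L)^{G_v^+}=\Tor_1^{\cH'}\big(M'^{\,G_v^+},L\big)=0\qquad(v\in\cB).$$
Hence $\Tor_1^{\cH'}(M',L)=0$, and $M'$ is flat.

Let $J$ be an open pro-$p$ subgroup of $G$. Then $M'^J$ is a direct summand of $M'$ and of $M'^{J\cap I}$. So it is flat, and it is finitely generated by Corollary \ref{lift}. As $\cH'$ is noetherian, $M'^J$ is projective, hence free by Theorem \ref{QS}. Now choose open pro-$p$ subgroups $J_1\supset J_2\supset\cdots$ with trivial intersection. Each $M'^{J_n}$ is a direct summand of $M'^{J_{n+1}}$, with a complement that is again free. The union $M'$ of these modules is therefore free. This proves (1).

Part (2) follows from Proposition \ref{opposite} and Theorem \ref{free}. Part (3) follows from Proposition \ref{notregular}, because $\cH/2\cH=\nF_2[T_1,T_2,T_3]$. \qed

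\medskip

We turn to the applications. Let $P\supset Z$ be a minimal parabolic subgroup. For a commutative ring $k$ and a character $\psi:\La\to k^\times$, let $\Pi_\psi$ be the unnormalised smooth induction of $\psi$ from $P$ to $G$. The module $\Pi_\psi^K=\mathrm{Hom}_G(M,\Pi_\psi)$ is free of rank one, so $\cH$ acts on it through a character $\chi(\psi)$. The next statement is the other form of Lazarus's conjecture. Its deduction from flatness follows \cite{La1,BO}.

\begin{Cor}
Let $k$ be a field of characteristic different from $p$. Then $M_{\chi(\psi)}$ is admissible, and it has the same composition factors as $\Pi_\psi$, with the same multiplicities.
\end{Cor}

\begin{proof}
Let $\Psi$ be the tautological character with values in $R=\nZ[1/p][\La]$, and let $J$ be an open pro-$p$ subgroup. By Theorem \ref{main}, both $M_{\chi(\Psi)}^J$ and $\Pi_\Psi^J$ are free $R$-modules of finite rank. Their formation commutes with specialisation. This proves admissibility.

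For a Zariski dense set of complex characters $\psi'$, the representation $\Pi_{\psi'}$ is irreducible, hence a quotient of $M_{\chi(\psi')}$. The Iwahori subgroup has the same orbits on $G/K$ as $I$. So, by Corollary \ref{lift}, both representations have Iwahori invariants of dimension $|W|$. By the Borel--Casselman theorem \cite{Bo,Ca}, a subrepresentation of a complex admissible representation generated by its Iwahori invariants is also generated by them. Hence the kernel is zero, and $M_{\chi(\psi')}\cong\Pi_{\psi'}$.

It follows that any linear combination of double cosets of $J$, with indeterminate coefficients, has the same characteristic polynomial on $M_{\chi(\Psi)}^J$ and on $\Pi_\Psi^J$. Specialise to $k$. By the Brauer--Nesbitt theorem, $M_{\chi(\psi)}^J$ and $\Pi_\psi^J$ have the same composition factors over the Hecke algebra of $J$. Since $J$ is arbitrary, the result follows.
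\end{proof}

\begin{Cor}\label{norm}
Suppose that $(\ast)$ holds, for instance that $q\geq r!\,|W|^r$. Let $E$ be a finite extension of $\nQ_p$, and let $\chi:\cH\to E$ be a character. Then $M_\chi$ carries a $G$-invariant ultrametric norm if and only if $\chi(\cH)\subset\cO_E$.
\end{Cor}

\begin{proof}
If $\chi$ is integral, then $M\otimes_\cH\cO_E$ is a $G$-stable free $\cO_E$-lattice in $M_\chi$, and it defines an invariant norm. Conversely, the image $m$ of $[0]$ generates the non-zero representation $M_\chi$, and $\chi(T_\la)m$ is a sum of translates of $m$. An invariant norm therefore forces $|\chi(T_\la)|\leq1$.
\end{proof}

\begin{Rem}
For split groups, Corollary \ref{norm} is the case of trivial weight in the conjecture of Schneider--Teitelbaum and Breuil--Schneider \cite{ST,BS} on the non-vanishing of completed specialisations of universal modules. Earlier cases are in \cite{GK}, and many cases for $\GL_n$ were obtained by global methods in \cite{CEG}.
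\end{Rem}

\section{Examples}

\begin{Exa}
The tree shows why two choices of $b$ are useful. Let $G=\PGL_2(F)$, so that $V=\nR$ and $\La=\nZ$. Take $A=(0,1)$. The group $G_0^+$ has one orbit on $I\cdot n$ for $n\geq0$, and $q$ orbits for $n<0$.

For $b=1/2$, the sets $\La_w$ are $\{n\geq1\}$ and $\{n\leq0\}$. The number of orbits is not constant on the second set. For $b=-1/2$ they are $\{n\geq0\}$ and $\{n\leq-1\}$, and the number is constant on both. Proposition \ref{radical} gives a basis of $M^{G_0^+}$ consisting of the vertex $0$ and its $q$ neighbours other than the vertex $1$.
\end{Exa}

\begin{Exa}
Let $G=\GL_n(F)$ with $n\geq2$. The links of facets are joins of buildings of types $A_m$ with $m\leq n-1$. Abels and Abramenko \cite{AA} show that an opposite complex of type $A_m$ over $\nF_q$ is spherical if $q\geq2^{m-1}$. Links in an opposite complex are opposite complexes in residues, so these complexes are Cohen--Macaulay. This property passes to joins and to type-selected subcomplexes \cite{Sta}. Hence $(\ast)$ holds, and $M$ is free over $\cH$, as soon as
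$$q\geq2^{n-2}.$$
For $n=3$ this is no restriction, and we recover the theorem of \cite{BO}. For $n=4$ it gives freeness whenever $q\geq4$. The universal module of $\GL_4(\nQ_2)$ is not flat, since that of $\PGL_4(\nQ_2)$ is obtained from it by setting the central Hecke operator equal to $1$.
\end{Exa}

\begin{thebibliography}{99}

\bibitem{AA} H.~Abels and P.~Abramenko, On the homotopy type of subcomplexes of Tits buildings, \emph{Adv. Math.} 101 (1993).

\bibitem{Ab} P.~Abramenko, \emph{Twin buildings and applications to $S$-arithmetic groups}, Lecture Notes in Math. 1641, Springer, 1996.

\bibitem{BL} L.~Barthel and R.~Livn\'e, Modular representations of $\GL_2$ of a local field: the ordinary, unramified case, \emph{J. Number Theory} 55 (1995).

\bibitem{BO} J.~Bella\"iche and A.~Otwinowska, Platitude du module universel pour $\GL_3$ en caract\'eristique non banale, \emph{Bull. Soc. Math. France} 131 (2003).

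\bibitem{Bo} A.~Borel, Admissible representations of a semi-simple group over a local field with vectors fixed under an Iwahori subgroup, \emph{Invent. Math.} 35 (1976).

\bibitem{BS} C.~Breuil and P.~Schneider, First steps towards $p$-adic Langlands functoriality, \emph{J. Reine Angew. Math.} 610 (2007).

\bibitem{BT} F.~Bruhat and J.~Tits, Groupes r\'eductifs sur un corps local I, \emph{Publ. Math. IH\'ES} 41 (1972).

\bibitem{CEG} A.~Caraiani, M.~Emerton, T.~Gee, D.~Geraghty, V.~Pa\v{s}k\=unas and S.~W.~Shin, Patching and the $p$-adic local Langlands correspondence, \emph{Camb. J. Math.} 4 (2016).

\bibitem{Ca} W.~Casselman, The unramified principal series of $p$-adic groups I, \emph{Compositio Math.} 40 (1980).

\bibitem{CHT} L.~Clozel, M.~Harris and R.~Taylor, Automorphy for some $l$-adic lifts of automorphic mod $l$ Galois representations, \emph{Publ. Math. IH\'ES} 108 (2008).

\bibitem{Atlas} J.~H.~Conway, R.~T.~Curtis, S.~P.~Norton, R.~A.~Parker and R.~A.~Wilson, \emph{Atlas of finite groups}, Oxford University Press, 1985.

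\bibitem{Dat} J.-F.~Dat, Finitude pour les repr\'esentations lisses de groupes $p$-adiques, \emph{J. Inst. Math. Jussieu} 8 (2009).

\bibitem{Em} M.~Emerton, Ordinary parts of admissible representations of $p$-adic reductive groups II, \emph{Ast\'erisque} 331 (2010).

\bibitem{GK} E.~Grosse-Kl\"onne, On the universal module of $p$-adic spherical Hecke algebras, \emph{Amer. J. Math.} 136 (2014).

\bibitem{GM} J.~Guilhot and V.~Miemietz, Affine cellularity of affine Hecke algebras of rank two, \emph{Math. Z.} 271 (2012).

\bibitem{La1} X.~Lazarus, Module universel en caract\'eristique $l>0$ associ\'e \`a un caract\`ere de l'alg\`ebre de Hecke de $\GL(n)$ sur un corps $p$-adique, avec $l\neq p$, \emph{J. Algebra} 213 (1999).

\bibitem{La2} X.~Lazarus, \emph{Module universel non ramifi\'e pour un groupe r\'eductif $p$-adique}, thesis, Universit\'e Paris-Sud, 2000.

\bibitem{Lo} M.~Lorenz, \emph{Multiplicative invariant theory}, Encyclopaedia Math. Sci. 135, Springer, 2005.

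\bibitem{LMM} A.~Lubotzky, R.~Meshulam and S.~Mozes, Expansion of building-like complexes, \emph{Groups Geom. Dyn.} 10 (2016).

\bibitem{MS} R.~Meyer and M.~Solleveld, Resolutions for representations of reductive $p$-adic groups via their buildings, \emph{J. Reine Angew. Math.} 647 (2010).

\bibitem{Mo} G.~Moss, The universal unramified module for $\GL(n)$ and the Ihara conjecture, \emph{Algebra Number Theory} 15 (2021).

\bibitem{ST} P.~Schneider and J.~Teitelbaum, Banach--Hecke algebras and $p$-adic Galois representations, \emph{Doc. Math.}, Extra Volume (2006).

\bibitem{Se} J.-P.~Serre, Two letters on quaternions and modular forms (mod $p$), \emph{Israel J. Math.} 95 (1996).

\bibitem{Sta} R.~P.~Stanley, Balanced Cohen--Macaulay complexes, \emph{Trans. Amer. Math. Soc.} 249 (1979).

\bibitem{St} R.~Steinberg, On a theorem of Pittie, \emph{Topology} 14 (1975).

\bibitem{Sw} R.~G.~Swan, Projective modules over Laurent polynomial rings, \emph{Trans. Amer. Math. Soc.} 237 (1978).

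\bibitem{Ti} J.~Tits, Reductive groups over local fields, \emph{Proc. Sympos. Pure Math.} 33, Part 1 (1979).

\bibitem{Xi} N.~Xi, The based ring of the lowest two-sided cell of an affine Weyl group, \emph{J. Algebra} 134 (1990).

\end{thebibliography}

\end{document}
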